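# Tian's properness conjecture by the classical continuity method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas and Rubinstein proved that a Fano manifold is Kähler–Einstein if and only if its Mabuchi or Ding functional is invariant and coercive modulo automorphisms. We give a short proof that stays among smooth Kähler metrics. It uses no weak geodesics, finite-energy spaces, weak minimizers or Ricci flow, and it does not assume the Bando–Mabuchi uniqueness theorem. It also shows that, with a Kähler–Einstein reference metric, the coercivity inequality in terms of Aubin's functional holds with no additive constant.

## 1. Statements

Let $M$ be a Fano manifold of dimension $n$, let $G=\operatorname{Aut}(M)_0$, and let $\mathcal H$ be the set of Kähler forms in $2\pi c_1(M)$. For $\alpha\in\mathcal H$ put $V=\int\alpha^n$, $\mu_\alpha=\alpha^n/V$ and $\Delta_\alpha=\operatorname{tr}_\alpha i\partial\bar\partial$. Define $f_\alpha$ by $\operatorname{Ric}\alpha-\alpha=i\partial\bar\partial f_\alpha$ and $\int e^{f_\alpha}\mu_\alpha=1$.

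Fix $\omega\in\mathcal H$ and write $\mu,\Delta,f$ for $\mu_\omega,\Delta_\omega,f_\omega$. Let $\mathcal H_\omega$ be the set of smooth $u$ with $\omega_u=\omega+i\partial\bar\partial u>0$, and write $\mu_u,\Delta_u$ for $\mu_{\omega_u},\Delta_{\omega_u}$. The Aubin–Mabuchi, Aubin, Ding and Mabuchi functionals are

$$A(u)=\int_0^1\!\!\int u\,\mu_{su}\,ds,\qquad J(\omega_v,\omega_u)=\int(u-v)\mu_v-A(u)+A(v),$$

$$F(\omega_u)=-A(u)-\log\int e^{f-u}\mu,\qquad E(\alpha)=\int\log\frac{\mu_\alpha}{e^f\mu}\,\mu_\alpha-J(\alpha,\omega).$$

Put $J(\alpha)=J(\omega,\alpha)$ and $J_G(\alpha)=\inf_{g\in G}J(g^*\alpha)$. We write $J(u)$ for $J(\omega_u)$, and similarly for the other functionals.

Let $d_1$ be the path distance on $\mathcal H_\omega$ for the length $\int_0^1\!\int|\dot u_t|\mu_{u_t}\,dt$ of smooth paths. Identify $\mathcal H$ with $\{A=0\}\subset\mathcal H_\omega$, and set $d_{1,G}(\alpha)=\inf_{g,h\in G}d_1(g^*\omega,h^*\alpha)$.

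The main theorem of Darvas and Rubinstein [DR, Theorems 2.4 and 7.1] is the following.

**Theorem A.** *Let $\Phi$ be $E$ or $F$. The following are equivalent.*

1. *$\mathcal H$ contains a Kähler–Einstein metric.*
2. *$\Phi$ is $G$-invariant, and $\Phi\ge c\,d_{1,G}-C$ on $\mathcal H$ for some $c,C>0$.*
3. *$\Phi$ is $G$-invariant, and $\Phi\ge c\,J_G-C$ on $\mathcal H$ for some $c,C>0$.*

We prove the hard implication in a stronger form.

**Theorem B.** *If $\omega$ is Kähler–Einstein, there is $c>0$ such that $E\ge F\ge c\,J_G$ on $\mathcal H$.*

We also recover the other two principal results of [DR] on smooth Kähler–Einstein metrics: Tian's Moser–Trudinger conjecture, and the criterion that disproves his original properness conjecture [DR, Corollary 2.7, Theorems 2.1 and 7.2].

**Theorem C.** (a) *If $\omega$ is Kähler–Einstein, there is $c>0$ such that $E(u)\ge F(u)\ge cJ(u)$ for all $u\in\mathcal H_\omega$ orthogonal in $L^2(\mu)$ to $\Lambda=\ker(\Delta+1)$.*

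(b) *Let $K\subset G$ be a maximal compact subgroup, $\mathcal H^K$ the set of $K$-invariant metrics, and $\Phi\in\{E,F\}$. Suppose $\omega\in\mathcal H^K$. Then $\Phi\ge cJ-C$ on $\mathcal H^K$ for some $c,C>0$ if and only if $\mathcal H^K$ contains a Kähler–Einstein metric and $G$ has finite center.*

### Previous work

For trivial $G$, Tian [T97] and Tian–Zhu [TZ] proved that existence implies properness. Phong–Song–Sturm–Weinkove [PSSW] obtained linear growth, and also proved the "if" part of Theorem C(b). These proofs combine the Bando–Mabuchi theorem [BM] with smoothing by the Kähler–Ricci flow. As [PSSW] points out, extending them requires control of the $\Lambda$-component along the continuity path. Zhou–Zhu [ZZ] treated invariant metrics on toric manifolds, and (3)⇒(1) is due to Tian [T12].

The simplest proof of the general theorem known to me is that of [DR], as presented in [Da19] and [Ru]. It is a short metric argument that rests on:

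- the identification of the $d_1$-completion with a finite-energy class;
- weak geodesics, and the convexity of the energy along them;
- compactness of minimizing sequences in the completion;
- regularity of weak minimizers;
- Bando–Mabuchi uniqueness.

For $M=\mathbb P^1$, the sharp inequality $E\ge J_G$ is announced in [ABS]. I do not know of an earlier proof of Theorem B in general.

### What is new

Our proof uses none of the five ingredients just listed. It needs only the classical tools in §2, all available by 1987. We study Aubin's equation

$$\operatorname{Ric}\alpha=(1-\varepsilon)\alpha+\varepsilon\eta$$

with $\varepsilon$ **fixed**, and move the form $\eta$. An $L^1$ estimate based on $\log x\le x-1$ shows that $J_G(\alpha)$ can never cross a small threshold (Lemma 4). Thus $\alpha$ stays near the Einstein orbit however far $\eta$ moves, and a classical energy inequality gives $F(\eta)\ge\frac\varepsilon2J_G(\eta)$.

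The method of [DR] also gives separate results on solitons, edge metrics and constant scalar curvature. We do not treat those here.

## 2. Classical tools

Constants $C$ depend only on $(M,\omega)$ unless the context indicates otherwise. Norms are taken with respect to $\omega$ and the probability measure $\mu$.

### Elementary identities

The following come from integration by parts and Jensen's inequality; see [T00, Chapter 6]. We have $dA_u(\xi)=\int\xi\mu_u$ and

$$A(u)-A(v)=\frac1{(n+1)V}\sum_{j=0}^n\int(u-v)\,\omega_u^j\wedge\omega_v^{n-j}.\tag{2.1}$$

The quantity $J(\alpha,\beta)$ does not depend on $\omega$, and $J(g^*\alpha,g^*\beta)=J(\alpha,\beta)$. With $I(u)=\int u(\mu-\mu_u)=J(\omega,\omega_u)+J(\omega_u,\omega)$,

$$0\le J(\alpha,\beta)\le nJ(\beta,\alpha),\qquad C^{-1}\|\nabla u\|_2^2\le J(u)\le I(u)\le(n+1)J(u).\tag{2.2}$$

Differentiating $J$ in each argument gives

$$\frac d{dt}J(\omega_{v_t},\beta)=\int\dot v_t\,(\operatorname{tr}_{\omega_{v_t}}\beta-n)\,\mu_{v_t},\qquad |J(\beta,\omega_u)-J(\beta,\omega_v)|\le\operatorname{osc}(u-v).\tag{2.3}$$

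Finally,

$$dF_\alpha(\xi)=\int\xi(e^{f_\alpha}-1)\mu_\alpha,\qquad (E-F)(\alpha)=-\int f_\alpha\mu_\alpha\ge0,\qquad E\ge-nJ.\tag{2.4}$$

We use three consequences.

- Changing $\omega$ changes $E$ and $F$ by a constant. It replaces $J$ by a functional $J'$ with $J\le n^2J'+C$ and $J'\le n^2J+C$. So coercivity in terms of $J$ or $J_G$ does not depend on $\omega$.
- $E-F$ is always $G$-invariant.
- If $\omega$ is Kähler–Einstein, then $F$ and $E$ are $G$-invariant. Indeed, $dF$ is invariant, so $F(g^*\alpha)-F(\alpha)$ is independent of $\alpha$. It vanishes at $\alpha=\omega$, because the connected orbit of $\omega$ consists of critical points.

### Quoted results

**(T1) Aubin–Yau** [A78, Y]. For $k>0$ and a smooth positive volume form $\nu$, the equation $\mu_v=e^{kv}\nu$ has a unique solution $v\in\mathcal H_\omega$, which depends smoothly on $\nu$. For $k=0$ and $\int\nu=1$, there is a solution, unique up to a constant.

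**(T2) Green's formula and the Hörmander–Tian estimate** [T87, Proposition 2.1]. There is $\gamma>0$ such that every $u\in\mathcal H_\omega$ with $\int u\mu=0$ satisfies $\sup u\le C$ and $\int e^{-\gamma u}\mu\le C$.

**(T3) The Green function estimate** [BM, §3]. If $\operatorname{Ric}\omega_u\ge t\omega_u$ with $0<t\le1$, then $\operatorname{osc}u\le I(u)+C/t$.

**(T4) Aubin's continuity method** [A84, BM, T00]. Consider

$$\operatorname{Ric}\alpha=t\alpha+(1-t)\eta,\qquad (t,\eta)\in[0,1]\times\mathcal H.\tag{2.5}$$

*Openness.* If $t<1$, Bochner's formula shows that the positive eigenvalues of $-\Delta_\alpha$ exceed $t$. By the implicit function theorem, $\alpha$ persists smoothly and locally uniquely as $(t,\eta)$ varies.

*Closedness.* Suppose $(t_j,\eta_j)$ converges smoothly in $[0,1]\times\mathcal H$, and the solutions $\alpha_j$ have $J(\alpha_j)$ bounded. Then a subsequence converges smoothly to a solution in $\mathcal H$. Indeed, (T3) bounds the logarithm of the Monge–Ampère density, and the estimates of Yau, Aubin and Calabi apply.

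Consequently, along a smooth compact path of data with $t<1$, **a solution can be continued as long as $J(\alpha)$ stays bounded**. By (2.2) and (2.3), it suffices to bound $J(\alpha,\beta)$ for some $\beta$ ranging in a compact subset of $\mathcal H$.

**(T5) Matsushima's theorem** [Ma]. Let $\omega$ be Kähler–Einstein and $d^c=\frac i2(\bar\partial-\partial)$. For $\theta\in\Lambda$, the real vector field $X_\theta$ defined by $\iota_{X_\theta}\omega=d^c\theta$ is holomorphic.

In §6 only, we also use the rest of this theorem. The stabilizer $K_\omega\subset G$ of $\omega$ is compact, and its Lie algebra is a real form of $\operatorname{Lie}G$, with imaginary part $\{X_\theta:\theta\in\Lambda\}$. The polar decomposition then gives $G=K_\omega\exp\{X_\theta:\theta\in\Lambda\}$.

## 3. Energy along Aubin's path

The computation in this section goes back to Bando–Mabuchi [BM] and Ding [Di], and is also the starting point of [T97, PSSW]. An extra parameter $\lambda$ lets it serve for both directions of Theorem A.

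Fix $\psi\in\mathcal H_\omega$ and $0<\lambda\le1$. For $0\le t\le\lambda$ with $t<1$, consider the following case of (2.5):

$$\operatorname{Ric}\omega_\varphi=t\omega_\varphi+(\lambda-t)\omega_\psi+(1-\lambda)\omega.\tag{3.1}$$

Equivalently,

$$\mu_\varphi=e^{f-t\varphi-(\lambda-t)\psi-a}\mu,\qquad a=\log\int e^{f-t\varphi-(\lambda-t)\psi}\mu.$$

Substituting this in the definition of $E$ gives

$$\begin{aligned}P&:=-tA(\varphi)-(\lambda-t)A(\psi)-a\\&\phantom{:}=E(\varphi)+(\lambda-t)J(\omega_\varphi,\omega_\psi)+(1-\lambda)J(\omega_\varphi,\omega).\end{aligned}\tag{3.2}$$

Differentiate the first expression along a smooth family of solutions. The terms containing $\dot\varphi$ cancel, leaving

$$\frac{dP}{dt}=-A(\varphi)+A(\psi)+\int(\varphi-\psi)\mu_\varphi=-J(\omega_\varphi,\omega_\psi)\le0.\tag{3.3}$$

At $t=0$, Jensen's inequality for $\mu_\psi$ gives

$$P|_{t=0}=-\lambda A(\psi)-\log\int e^{f-\lambda\psi}\mu\le E(\psi)+(1-\lambda)J(\omega_\psi,\omega).\tag{3.4}$$

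**Lemma 1.** *If $\lambda=1$, every solution of (3.1) with $t<1$ satisfies $P\le F(\psi)$.*

*Proof.* Continue the solution towards $t=0$. Differentiating the equation gives $\psi-\varphi=(\Delta_\varphi+t)\dot\varphi+\dot a$. By (2.3) and the eigenvalue bound in (T4),

$$\frac d{dt}J(\omega_\varphi,\omega_\psi)=\int\dot\varphi\,\Delta_\varphi(\psi-\varphi)\,\mu_\varphi=\int\Delta_\varphi\dot\varphi\cdot(\Delta_\varphi+t)\dot\varphi\,\mu_\varphi\ge0.$$

So $J(\omega_\varphi,\omega_\psi)$ stays bounded as $t$ decreases, and the path reaches $t=0$. There $P=F(\psi)$. Now apply (3.3). ∎

**Proposition 2.** *Let $K\subset G$ be a compact subgroup, possibly trivial, that fixes $\omega$. Suppose $m=\inf_{\mathcal H^K}E$ is finite and $J$ is bounded along some minimizing sequence in $\mathcal H^K$. Then $\mathcal H^K$ contains a Kähler–Einstein metric.*

*Proof.* There is $B$ such that for every $\lambda\in(0,1)$ we can choose $\omega_\psi\in\mathcal H^K$ with

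$$E(\psi)\le m+1-\lambda,\qquad J(\omega_\psi,\omega)\le B.$$

Solve (3.1) at $t=0$ by (T1), and increase $t$. Uniqueness at $t=0$ and local uniqueness afterwards keep $\omega_\varphi$ in $\mathcal H^K$. By (3.2)–(3.4),

$$m+(1-\lambda)J(\omega_\varphi,\omega)\le P\le m+(1-\lambda)(1+B).$$

Hence $J(\omega_\varphi,\omega)\le1+B$, and the path reaches $t=\lambda$. Its endpoint $\alpha_\lambda\in\mathcal H^K$ satisfies

$$\operatorname{Ric}\alpha_\lambda=\lambda\alpha_\lambda+(1-\lambda)\omega,\qquad J(\alpha_\lambda)\le n(1+B).$$

Let $\lambda\to1$ and use closedness in (T4). ∎

## 4. Proof of Theorem B

In this section $\omega$ is Kähler–Einstein, so $f=0$. Call $\alpha\in\mathcal H$ *centered* if $J(\alpha)=J_G(\alpha)$. The idea of minimizing over an orbit in this way comes from [BM].

**Lemma 3.** *For $\beta\in\mathcal H$, the function $g\mapsto J(g^*\beta)$ on $G$ has compact sublevel sets. Hence every orbit contains a centered metric. If $\omega_u$ is centered, then $u\perp\Lambda$.*

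*Proof.* Put $h=g^{-1}$, so that $J(g^*\beta)=J(h^*\omega,\beta)$. The metrics $h^*\omega$ are Kähler–Einstein. On a sublevel set they are uniformly equivalent to $\omega$, by closedness in (T4) at $t=1$. Thus the holomorphic maps $h$ and $h^{-1}$ are uniformly Lipschitz, and Arzelà–Ascoli gives compactness.

For $\theta\in\Lambda$, let $g_\tau$ be the flow of $X_\theta$ and put $j(\tau)=J(g_\tau^*\omega,\omega_u)$. Since $\partial_\tau g_\tau^*\omega=i\partial\bar\partial(\theta\circ g_\tau)$, formula (2.3) and a change of variables give

$$j'(\tau)=\int\theta\,(\operatorname{tr}_\omega g_{-\tau}^*\omega_u-n)\,\mu,\qquad j'(0)=\int\theta\,\Delta u\,\mu=-\int\theta u\,\mu.\tag{4.1}$$

If $\omega_u$ is centered, then $j'(0)=0$. ∎

The next lemma is the main step. It assumes no bound on $\psi$.

**Lemma 4.** *There are $\delta,\varepsilon_0,C_1>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $\varphi,\psi\in\mathcal H_\omega$ have $\mu$-mean zero. Suppose that*

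$$\operatorname{Ric}\omega_\varphi=(1-\varepsilon)\omega_\varphi+\varepsilon\omega_\psi,\qquad\varphi\perp\Lambda,\qquad J(\varphi)\le\delta.$$

*Put $w=(1-\varepsilon)\varphi+\varepsilon\psi$ and $a=\log\int e^{-w}\mu$. Then $a\ge0$ and*

$$J(\varphi)+a\le C_1\varepsilon^2\min\{1,J(\psi)\}.$$

*Proof.* The equation says that $\mu_\varphi=e^{-w-a}\mu$. Since $\int w\mu=0$, Jensen's inequality gives $a\ge0$.

Take $p=2+1/n$ and $q=4n+2$. Then $1/p+1/q=1/2$, and the embedding $W^{1,2}\subset L^p$ is compact. Assume $\delta\le1$ and $\varepsilon_0\le\min\{1/2,\gamma/q\}$. The constants below do not depend on $\delta$ or $\varepsilon_0$. The Sobolev–Poincaré inequality, (2.2) and (T2) give

$$\|\varphi\|_p^2\le C\delta,\qquad\|\psi\|_p^2\le C\min\{1,J(\psi)\}.\tag{4.2}$$

Set $R=\|\varphi\|_p+\varepsilon\|\psi\|_p$, so that $\|w\|_p\le R$.

*Step 1: $a$ and $J(\varphi)$ are quadratic in $R$.* Since $\operatorname{Ric}\omega_\varphi\ge\frac12\omega_\varphi$, (T3) gives $\|\varphi\|_\infty\le C$. Then (T2) gives $\|e^{-w}\|_q\le C$. From $|1-e^{-w}|\le|w|(1+e^{-w})$ and Hölder's inequality,

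$$\|1-e^{-w}\|_2\le CR.$$

Using $(1+w)e^{-w}\le1$, the mean-zero conditions and Cauchy–Schwarz, we obtain

$$\begin{aligned}a&\le\int(e^{-w}-1+w)\mu\le\int w(1-e^{-w})\mu\le CR^2,\\ J(\varphi)&\le I(\varphi)=e^{-a}\int\varphi(1-e^{-w})\mu\le CR^2.\end{aligned}\tag{4.3}$$

In particular, $\|\nabla\varphi\|_2\le CR$.

*Step 2: linearization in $L^1$.* Apply $\log x\le x-1$ to the eigenvalues of $\omega_\varphi$ relative to $\omega$. This gives

$$\Delta\varphi\ge\log(\mu_\varphi/\mu)=-w-a.$$

The function $\Delta\varphi+w+a$ is therefore nonnegative, and its integral is $a$. Hence $\|\Delta\varphi+w\|_1\le2a$. Since $\varphi-w=\varepsilon(\varphi-\psi)$,

$$\|(\Delta+1)\varphi\|_1\le CR^2+\varepsilon R+\varepsilon\|\psi\|_p.\tag{4.4}$$

*Step 3: absorption.* For each $\kappa>0$ there is $C_\kappa$ such that every smooth $u\perp\Lambda$ satisfies

$$\|u\|_p\le\kappa\|\nabla u\|_2+C_\kappa\|(\Delta+1)u\|_1.$$

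Otherwise there would be $u_j\perp\Lambda$, bounded in $W^{1,2}$, with $\|u_j\|_p=1$ and $(\Delta+1)u_j\to0$ in $L^1$. A subsequence would converge in $L^p$ to a nonzero element of $\Lambda\cap\Lambda^\perp$.

Apply this to $\varphi$, with $\kappa$ fixed by Step 1 so that $\kappa\|\nabla\varphi\|_2\le R/2$. With (4.4), we get

$$R\le\tfrac12R+C(R+\varepsilon)R+C\varepsilon\|\psi\|_p.$$

By (4.2), $R\le C(\sqrt\delta+\varepsilon_0)$. Choose $\delta$ and $\varepsilon_0$ so small that the middle term is at most $R/4$. Then $R\le C\varepsilon\|\psi\|_p$, and the lemma follows from (4.2) and (4.3). ∎

**Proof of Theorem B.** Fix $\varepsilon\in(0,\varepsilon_0]$ with $C_1\varepsilon^2<\delta$ and $C_1\varepsilon\le1/2$. Given $\eta\in\mathcal H$, put $\eta_s=(1-s)\omega+s\eta$ for $0\le s\le1$. Starting from $\alpha_0=\omega$, solve

$$\operatorname{Ric}\alpha_s=(1-\varepsilon)\alpha_s+\varepsilon\eta_s\tag{4.5}$$

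on a maximal interval. This equation is preserved when both forms are pulled back by the same element of $G$.

The function $J_G(\alpha_s)=\inf_gJ(g^*\omega,\alpha_s)$ is continuous in $s$ by (2.3), and it vanishes at $s=0$. Whenever it is at most $\delta$, we can center $\alpha_s$ by Lemma 3, and Lemma 4 gives $J_G(\alpha_s)\le C_1\varepsilon^2<\delta$. So it never equals $\delta$, and

$$J_G(\alpha_s)<\delta\quad\text{throughout the interval.}$$

By (2.4) and $G$-invariance, $E(\alpha_s)\ge-n\delta$. Lemma 1 and the second expression in (3.2) now give

$$\varepsilon J(\alpha_s,\eta_s)\le F(\eta_s)+n\delta.$$

The right side is bounded on $[0,1]$, so the path reaches $s=1$.

Choose $g\in G$ such that $g^*\alpha_1$ is centered. Write $g^*\alpha_1=\omega_\varphi$ and $g^*\eta=\omega_\psi$ with $\varphi,\psi$ of mean zero. On such potentials $-A=J$. Lemma 1, the first expression in (3.2), and Lemma 4 give

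$$F(\eta)=F(\psi)\ge(1-\varepsilon)J(\varphi)+\varepsilon J(\psi)-a\ge(\varepsilon-C_1\varepsilon^2)J(\psi)\ge\frac\varepsilon2J_G(\eta).$$

Finally, $E\ge F$ by (2.4). ∎

**Remark.** Bando–Mabuchi uniqueness follows. If $\omega'$ is another Kähler–Einstein metric, Theorem B shows that both $\omega$ and $\omega'$ minimize $F$. Thus $F(\omega')=0$ and $J_G(\omega')=0$. By Lemma 3, $g^*\omega'=\omega$ for some $g\in G$.

## 5. The distance $d_1$ and the proof of Theorem A

The comparison of $d_1$ with $J$ is due to Darvas [Da15]; see also [DR, §5]. We prove it directly from the definition of length. The auxiliary equation comes from the approximation of envelopes in [Be, GLZ], and the use of a midpoint follows [Da15].

**Lemma 5.** *For any reference form $\omega$ and any $u\in\mathcal H_\omega$ with $A(u)=0$,*

$$\frac{J(u)}{2^{n+1}(n+1)}\le d_1(0,u)\le2J(u)+C.$$

*Proof.* Here $\int u\mu=J(u)\ge0$. Since $|u|=2\max(u,0)-u$ and $A(u)=0$, the path $s\mapsto su$ has length at most $2\sup u$. By (T2), this is at most $2J(u)+C$.

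Conversely, let $u_t$ be a smooth path from $0$ to $u$, of length $\ell$. For $k>0$, use (T1) to solve

$$\mu_{v_t}=e^{k(v_t-u_t)}\mu_{u_t}+e^{kv_t}\mu.$$

Then $v_0=-k^{-1}\log2$. At a maximum of $v_t-u_t$ we have $\mu_{v_t}\le\mu_{u_t}$, so $v_t\le u_t$ everywhere. In the same way, $v_t\le0$. Differentiating the total mass of the right side, which is $1$, gives

$$\frac d{dt}A(v_t)=\int\dot v_t\,\mu_{v_t}=\int e^{k(v_t-u_t)}\bigl(\dot u_t-k^{-1}\Delta_{u_t}\dot u_t\bigr)\mu_{u_t}.$$

So $v=v_1$ satisfies $v\le\min(0,u)\le u/2$ and $-A(v)\le\ell+O(1/k)$, where the implied constant depends only on the path. Now

$$\begin{aligned}2^{-n-1}J(u)&\le2^{-n}\int(\tfrac u2-v)\mu\le\int(\tfrac u2-v)\mu_{u/2}\le\int(\tfrac u2-v)\mu_v\\&=\tfrac12\int(u-v)\mu_v+\tfrac12\int(0-v)\mu_v\le-(n+1)A(v).\end{aligned}$$

The four inequalities use, in order, $v\le0$; $\omega_{u/2}\ge\omega/2$; $J(\omega_v,\omega_{u/2})+J(\omega_{u/2},\omega_v)\ge0$; and (2.1), in which every term is nonnegative. Let $k\to\infty$ and take the infimum over paths. ∎

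Subtracting $A(u_t)$ from a path at most doubles its length. Thus restricting paths to $\{A=0\}$ would only change the constants.

**Proof of Theorem A.** Let $u_g$ be the potential of $g^*\omega$ with $A(u_g)=0$. Pullback by $g$ lifts to the map $u\mapsto u_g+u\circ g$, which preserves $A$ and lengths by a change of variables. Hence $d_{1,G}(\alpha)=\inf_gd_1(\omega,g^*\alpha)$, and Lemma 5 gives (2)⇔(3).

For (1)⇒(3), take the Kähler–Einstein metric as reference and apply Theorem B. Invariance was shown in §2.

If (3) holds for either functional, it holds for $E$, because $E-F$ is nonnegative and $G$-invariant. Then $E$ is bounded below, and a minimizing sequence can be moved by $G$ so that $J$ is bounded along it. Proposition 2 with trivial $K$ gives (1). ∎

## 6. Proof of Theorem C

**(a)** By Theorem B, it suffices to prove the known fact that $u\perp\Lambda$ implies that $\omega_u$ is centered. Take $\theta\in\Lambda$ and $j$ as in (4.1), so that $j'(0)=0$. Put $\beta_\tau=g_{-\tau}^*\omega_u$. Since $\partial_\tau\beta_\tau=-d\iota_{X_\theta}\beta_\tau$, Stokes' theorem gives

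$$j''(\tau)=\frac nV\int d\theta\wedge\iota_{X_\theta}\beta_\tau\wedge\omega^{n-1}=\int\sum_kb_k|\partial_k\theta|^2\,\mu\ge0.$$

Here the integrand is computed in an $\omega$-unitary frame that diagonalizes $\beta_\tau$, with eigenvalues $b_k>0$. Hence $j(1)\ge j(0)$. By (T5), every metric in the orbit of $\omega$ is $(\exp X_\theta)^*\omega$ for some $\theta\in\Lambda$. Therefore $J_G(u)=J(u)$.

**(b)** Suppose that $G$ has finite center and that $\mathcal H^K$ contains a Kähler–Einstein metric, which we take as $\omega$. By maximality, $K=K_\omega$. If $\omega_u\in\mathcal H^K$, then $u$ is $K$-invariant, and so is its orthogonal projection $\theta$ onto $\Lambda$. The field $X_\theta$ commutes with $\operatorname{Lie}K$, and hence with its complexification $\operatorname{Lie}G$. Since the center is finite, $X_\theta=0$, and so $\theta=0$. Thus $u\perp\Lambda$, and (a) applies.

Conversely, suppose $\Phi\ge cJ-C$ on $\mathcal H^K$. The same inequality holds for $E$, so Proposition 2 gives a $K$-invariant Kähler–Einstein metric. Again take it as $\omega$. For $z$ in the center $Z$ of $G$, we have $z^*\omega\in\mathcal H^K$ and $E(z^*\omega)=0$. Hence $J(z^*\omega)$ is bounded, and $Z$ is compact by Lemma 3.

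Now $Z$ is a complex Lie group, and a pluri-anticanonical embedding of $M$ maps it holomorphically and injectively into some $\mathrm{PGL}_N(\mathbb C)$. This is an affine variety, so the maximum principle forces $\dim Z=0$. Being compact, $Z$ is finite. ∎
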